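\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\lip}{{\rm lip}\,}
\newcommand{\Fr}{{\rm Fr}\,}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\ML}{({\rm M}_\Lambda)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Poincar\'e inequality on boundaries]{Poincar\'e inequality on the boundary of spaces with Ricci curvature bounded below}
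\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poincar\'e inequality, separating sets, Ricci limit spaces, boundary}
\subjclass[2020]{53C23, 30L15, 53C21}

\begin{document}

\begin{abstract}
We prove that the boundary of a non-collapsed limit of manifolds with convex boundary and Ricci curvature bounded below satisfies a local $1$-Poincar\'e inequality, with constants depending only on the dimension and on the curvature and volume bounds. The proof estimates the energy of separating sets inside the boundary. It applies to every non-collapsed $\RCD$ space in which the distance from the boundary has Laplacian bounded above. We deduce that the intrinsic and the ambient distance on the boundary are locally biLipschitz equivalent, and that the intrinsic distance and the spectrum of the boundary are continuous under non-collapsed Gromov--Hausdorff convergence.
\end{abstract}

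\maketitle
\tableofcontents

\section{Introduction}
Doubling spaces with a Poincar\'e inequality, or PI spaces, carry a first order calculus \cite{HeK98,Che99} and are quasiconvex. Two classical sources of the $1$-Poincar\'e inequality are lower Ricci curvature bounds and, by a theorem of Semmes \cite{Sem96} (see also \cite{BMW}), quantitative contractibility of Ahlfors regular manifolds. Caputo and Cavallucci \cite{CapCav} characterized this inequality by a lower bound on the energy of the sets separating two points. We use their point of view on a class of spaces to which neither classical source applies: the boundaries of spaces with Ricci curvature bounded below.

Consider first a manifold $M$ with convex boundary and a lower Ricci bound. The Gauss equation gives no lower Ricci bound for $\partial M$, since it involves sectional curvatures of $M$. Even with a lower volume bound, $\partial M$ has no uniform contractibility radius, and the boundary of a limit space need not be a manifold. Bru\`e, Naber and Semola \cite{BNS} developed the structure theory of boundaries in the class of non-collapsed $\RCD(K,N)$ spaces. They proved that the boundary is rectifiable and that its measure is stable; for limits of manifolds they also proved that it is locally Ahlfors regular. A Stokes theorem was added in \cite{CMMP}. These results concern the ambient distance. They do not say whether two nearby boundary points can always be joined by a rectifiable curve \emph{inside} the boundary.

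For Alexandrov spaces the intrinsic geometry of the boundary is well understood. The two distances are locally biLipschitz equivalent \cite{PP93}, the intrinsic one is stable \cite{Pet97}, and a recent preprint shows that the boundary is again an Alexandrov space \cite{BC}. The classical proofs rely on gradient flows of semiconcave functions, and distance functions are not semiconcave under a Ricci bound.

\medskip
The aim of this paper is to develop the intrinsic geometry and analysis of the boundary under a lower Ricci bound. Let $(\X,\sfd,\HH^N)$ be a non-collapsed $\RCD(-(N-1),N)$ space, $N\ge2$, with nonempty boundary $\partial\X$. We set
\[
b:=\sfd(\cdot,\partial\X),\qquad \sigma:=\HH^{N-1}|_{\partial\X},
\]
and we denote by $\sfd_\partial$ the length distance of $\partial\X$, which may take the value $+\infty$.

\begin{definition}
Let $\Lambda\ge0$. Such a space satisfies $\ML$ if $\Delta b\le\Lambda$ weakly on $\{0<b<1\}$.
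\end{definition}

This is a lower bound on the mean curvature of the boundary. It holds with $\Lambda=N-1$ for manifolds with convex boundary and ${\rm Ric}\ge-(N-1)$, for all their non-collapsed limits, and for Alexandrov spaces of curvature at least $-1$, see \cite[Section 7]{BNS}. It also holds whenever the double of $\X$ is $\RCD(-(N-1),N)$, see \cite{PPV}.

In our main result, $\Fr\Omega$ is the topological boundary of $\Omega$ relative to $\partial\X$. The class ${\rm SS}_{\rm top}(x,y)$ of \emph{separating sets} consists of the closed subsets of $\partial\X$ that contain $x$ in their relative interior and do not contain $y$. We use the truncated Riesz potential
\[
R^L_{x,y}(z):=\chi_{B_{L\sfd(x,y)}(x)}(z)\left(\sfd(x,z)^{2-N}+\sfd(y,z)^{2-N}\right).
\]

\begin{theorem}\label{thm:main}
For all $N\ge2$, $v>0$ and $\Lambda\ge0$ there are $r_0>0$ and $C,L\ge1$ with the following property. Let $\X$ be a non-collapsed $\RCD(-(N-1),N)$ space satisfying $\ML$, and let $x\in\partial\X$ satisfy $\HH^N(B_1(x))\ge v$. Let $0<r\le r_0$ and let $y\in\partial\X$ with $0<\sfd(x,y)\le r_0$. Then:
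\begin{itemize}
\item[(BH)] $\displaystyle\int_{\Fr\Omega}R^L_{x,y}\,\d\HH^{N-2}\ge C^{-1}$ for every $\Omega\in{\rm SS}_{\rm top}(x,y)$;
\item[(PI)] $\displaystyle\int_{B_r(x)}|u-u_{B_r(x)}|\,\d\sigma\le Cr\int_{B_{Lr}(x)}\lip u\,\d\sigma$ for every Lipschitz $u\colon\partial\X\to\R$, where $u_{B_r(x)}$ is the mean with respect to $\sigma$;
\item[(QC)] $\sfd_\partial(x,y)\le C\,\sfd(x,y)$.
\end{itemize}
\end{theorem}

Since $\sigma$ is Ahlfors regular at these scales, (BH) is the local form of the condition with the same name in \cite{CapCav}, and $(\partial\X,\sfd,\sigma)$ is locally a $1$-PI space. The uniformity of the constants leads to our second result. Its part (ii) is the counterpart for boundaries of the spectral convergence theorem of Cheeger and Colding \cite{ChCo3}.

\begin{theorem}\label{thm:stability}
Let $\X_j$ be non-collapsed $\RCD(-(N-1),N)$ spaces satisfying $\ML$, pointed at boundary points and converging without collapse to $\X$.
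\begin{itemize}
\item[(i)] If $x_j,y_j\in\partial\X_j$ converge to $x,y$, then $x,y\in\partial\X$ and $\sfd_\partial(x_j,y_j)\to\sfd_\partial(x,y)$ in $[0,+\infty]$.
\item[(ii)] If $\X$ is compact, the eigenvalues of the boundary Laplacians converge: $\lambda_k(\partial\X_j)\to\lambda_k(\partial\X)$ for every $k$.
\end{itemize}
\end{theorem}

To our knowledge both theorems are new for smooth manifolds, and so is the following consequence.

\begin{corollary}\label{cor:smooth}
Let $M$ be a compact connected $N$-manifold with convex boundary, ${\rm Ric}\ge-(N-1)$, diameter at most $D$ and volume at least $v$. There is $C=C(N,D,v)$ such that $\partial M$ has at most $C$ components, and each of them, with the induced Riemannian metric, has diameter at most $C$ and Cheeger constant at least $C^{-1}$.
\end{corollary}

Let us describe what could make (BH) fail. Where $\X$ is close to a half-space, the boundary is a manifold and one is essentially in the setting of Semmes. The remaining points may form a set of codimension one in $\partial\X$, as the edges of a convex polyhedron do, so they cannot be discarded. We have to show that no cheap separating set runs along an edge. This is done by a degree argument in the \emph{ambient} space, which requires no information on the topology of the boundary. We also have to exclude that two sheets of the boundary touch along a still smaller set. Curvature enters here, through a Frankel-type property of cones. A dimension reduction shows that there are no other obstructions.

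The scheme of deriving a Poincar\'e inequality from compactness and the indecomposability of limits goes back to Bombieri and Giusti \cite{BG72}, who treated area-minimizing boundaries in $\R^N$. Ding \cite{Ding} extended it to area-minimizing hypersurfaces in balls of almost Euclidean volume. For strictly convex boundaries, Poincar\'e-type inequalities involving the second fundamental form are proved in \cite{KoMi}. Our connectedness lemmas adapt arguments of Frankel and Kasue \cite{Fra66,Kas83}, which have nonsmooth versions in \cite{MS,Ket21}. The choice of blow-up points follows an idea of Lahti \cite{Lah20}, and the passage from (BH) to (PI) is the one in \cite{CapCav}.

We do not prove that every non-collapsed $\RCD$ space satisfies $\ML$. This would follow from a positive answer to \cite[Open Question 7.3]{BNS}. Thus our results are unconditional for manifolds and their limits, while for general $\RCD$ spaces $\ML$ is an assumption.

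\subsection{Structure of the paper}
Section \ref{sec:prel} collects the known results that we use. Section \ref{sec:first} contains the first consequences of $\ML$ and introduces the blow-up limits, whose boundaries are studied in Section \ref{sec:conn}. Section \ref{sec:wedge} deals with edges. We prove Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:stability} in Section \ref{sec:stab}.

\section{Preliminaries}\label{sec:prel}

\subsection{Level sets and chains}
For a Lipschitz function $u$ on a metric space $S$ we set $\lip u(x):=\limsup_{z\to x}|u(z)-u(x)|/\sfd(z,x)$. For functions on $\partial\X$ this is always computed in $(\partial\X,\sfd)$. If $S$ is separable and $\HH^{N-1}$ is locally finite on $S$, then for every Borel $g\ge0$
\begin{equation}\label{eq:coarea}
\int_\R^*\int_{\{u=t\}}g\,\d\HH^{N-2}\,\d t\le C(N)\int_S g\,\lip u\,\d\HH^{N-1}.
\end{equation}
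This is Eilenberg's inequality \cite{EH21}, applied on the pieces of a countable Borel partition on which the Lipschitz constant of $u$ exceeds $\lip u$ by an arbitrarily small amount.

An \emph{$\varepsilon$-chain} is a finite sequence of points with consecutive distances at most $\varepsilon$. Let $\sfd_\varepsilon(x,y)$ be the infimum of the sums of these distances over the $\varepsilon$-chains in $S$ from $x$ to $y$. If $S$ is proper, then $\sfd_\varepsilon$ increases to the length distance of $S$ as $\varepsilon\downarrow0$. For $T>0$ the function $u=\min\{T,\sfd_\varepsilon(x,\cdot)\}$ is Lipschitz and $\lip u\le1$.

\subsection{Non-collapsed RCD spaces}
An $\RCD(K,N)$ space is non-collapsed if its measure is $\HH^N$. By \cite{DPG}, pointed non-collapsed spaces with a lower bound on the volume of the unit ball form a compact class, on which $\HH^N$ is continuous. We always realize convergence inside a proper metric space $\ZZ$. Tangent cones are non-collapsed $\RCD(0,N)$ metric cones. The set $\mathcal S^k$ of points at which no tangent cone splits $\R^{k+1}$ has Hausdorff dimension at most $k$. Points outside $\mathcal S^{N-1}$ are regular and have volume density $1$. We use freely the splitting theorem and the chain rule for measure valued Laplacians \cite{Gig13,Gig15}, and the following facts.

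\begin{itemize}
\item[(R1)] A locally Lipschitz function with $\Delta g\le0$ on a connected open set is constant if it attains its minimum there \cite[Theorem 9.13]{BB}.
\item[(R2)] Along a convergent sequence of spaces, weak inequalities $\Delta g_j\le c_j$, with constants $c_j\to c$, pass locally to uniform limits of equi-Lipschitz functions \cite{AH17,AH18}.
\item[(R3)] Let $A$ be a nonempty closed subset of an $\RCD(0,N)$ space. Up to a null set, the complement of $A$ is partitioned into \emph{needles}, namely geodesics $\gamma$ issuing from $A$ with $\sfd(\gamma_t,A)=t$. The measure disintegrates along them with log-concave densities $h_\gamma$. Outside $A$, the Laplacian of $\sfd(\cdot,A)$ is locally a measure with nonpositive singular part and with density $(\log h_\gamma)'$, see \cite{CM20}.
\item[(R4)] Let $\X_j\to\Y$ without collapse and let $z\in\Y$ have a Euclidean neighbourhood. For small $s$ and large $j$ there are open embeddings $\phi_j\colon B_{2s}(z)\cap\Y\to\X_j$, converging uniformly to the identity, such that $\phi_j(B_s(z)\cap\Y)\supseteq B_{s/2}(z)\cap\X_j$. This is the Reifenberg theorem, see \cite[Appendix 1]{ChCo1} and \cite{KM}.
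\end{itemize}

\subsection{The boundary}
The boundary $\partial\X$ is the closure of $\mathcal S^{N-1}\setminus\mathcal S^{N-2}$. The following statements hold for all non-collapsed $\RCD(-(N-1),N)$ spaces, by \cite[Theorems 1.2, 1.4, 1.8 and Remark 6.4]{BNS}.

\begin{itemize}
\item[(B1)] $\partial\X$ is $(N-1)$-rectifiable. If $x\in\partial\X$ and $\HH^N(B_1(x))\ge v$, then $\sigma(B_r(x))\le C(N,v)r^{N-1}$ for $r<1$.
\item[(B2)] The support of $\sigma$ is $\partial\X$. At $\sigma$-a.e.\ point the tangent cone is the half-space $\R^N_+$. The volume density is at most $1/2$ on $\partial\X$.
\item[(B3)] There is a closed set $\mathcal C\subseteq\mathcal S^{N-2}$ such that $\X\setminus(\partial\X\cup\mathcal C)$ is a topological $N$-manifold without boundary.
\item[(B4)] If $\X_j\to\X$ without collapse, then $\sigma_j\rightharpoonup\sigma$.
\end{itemize}
Moreover $\X\setminus\partial\X$ is connected, since almost every pair of points is joined by a geodesic made of regular points \cite{Deng}.

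\section{First consequences of the mean curvature bound}\label{sec:first}

The first two lemmas are essentially contained in \cite[Section 7]{BNS}. We give short proofs because our assumption is formally weaker.

\begin{lemma}\label{lem:ahlfors}
There are $c,r_1>0$, depending only on $N,v,\Lambda$, such that $\sigma(B_r(x))\ge cr^{N-1}$ whenever $\X$ and $x$ are as in Theorem \ref{thm:main} and $r\le r_1$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $r_j\to0$ and $r_j^{1-N}\sigma_j(B_{r_j}(x_j))\to0$. After rescaling by $r_j^{-1}$, a subsequence converges to a non-collapsed $\RCD(0,N)$ space $(\Y,y)$, and the boundaries converge to a closed set $E\ni y$. By (R2), the function $g=\sfd(\cdot,E)$ is superharmonic outside $E$.

By (B2), Bishop--Gromov and volume convergence, the points of $E$ have density at most $1/2$. Hence $E\subseteq\partial\Y\cup\mathcal S^{N-2}$, and (B4) gives $\HH^{N-1}(E\cap B_1(y))=0$. So for every compact subset of $E\cap B_1(y)$ there are Lipschitz functions $0\le\chi_i\le1$ vanishing near it, with $\chi_i\to1$ in measure and $\int|\nabla\chi_i|\,\d\HH^N\to0$. Since $g$ is Lipschitz, multiplying test functions by $\chi_i$ shows that $g$ is superharmonic on all of $B_1(y)$. By (R1) it vanishes on $B_1(y)$. This is absurd, because $E\cap B_1(y)$ is negligible.
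\end{proof}

\begin{lemma}\label{lem:conv}
Let $\X_j\to\X$ be as in Theorem \ref{thm:stability}. Then $\partial\X_j\to\partial\X$ locally in the Hausdorff sense, $b_j\to b$ locally uniformly, and $\X$ satisfies $\ML$.
\end{lemma}

\begin{proof}
By (B4), every point in the support of $\sigma$ is a limit of points of $\partial\X_j$. By (B4) and Lemma \ref{lem:ahlfors}, every accumulation point of the sets $\partial\X_j$ lies in that support, which is $\partial\X$. The last assertion follows from (R2).
\end{proof}

We write $|\cdot|$ for the Lebesgue measure of $\R^{N-1}$.

\begin{lemma}\label{lem:diff}
Let $\X$ satisfy $\ML$ and let $u\colon\partial\X\to\R$ be Lipschitz. At $\sigma$-a.e.\ point $x$, the blow-ups of $u$ are linear functions on $\partial\R^N_+$ of norm $\lip u(x)$. The expression $(\lip u)^2$ is $\sigma$-a.e.\ quadratic in $u$, and it vanishes $\sigma$-a.e.\ on $\{u=0\}$. Finally, for every Lipschitz $\pi\colon\partial\X\to\R^{N-1}$ and every Borel $E\subseteq\partial\X$,
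\begin{equation}\label{eq:area}
|\pi(E)|\le\int_E\prod_{i=1}^{N-1}\lip\pi_i\,\d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Up to a null set, $\partial\X$ is covered by countably many biLipschitz images $\phi(K)$ of compact sets $K\subseteq\R^{N-1}$. By \cite{Kir94}, at almost every density point $\xi$ of $K$ the map $\phi$ has a metric differential, which is a norm $\|\cdot\|_\xi$. We may also assume that $u\circ\phi$ is differentiable at $\xi$ and that $x=\phi(\xi)$ is a $\sigma$-density point of $\phi(K)$. Since $\sigma$ is locally doubling, every point of $\partial\X\cap B_r(x)$ is within $o(r)$ of $\phi(K)$. Thus $\partial\X$ blows up at $x$ to $(\R^{N-1},\|\cdot\|_\xi)$, and $u$ blows up to the differential of $u\circ\phi$, whose norm is $\lip u(x)$. By (B2) and Lemma \ref{lem:conv}, the norm $\|\cdot\|_\xi$ is Euclidean for a.e.\ $\xi$. This proves the first two assertions. The area formula \cite{Kir94,AK00} and Hadamard's inequality give \eqref{eq:area}.
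\end{proof}

\begin{definition}
Let $(\X_j,x_j)$ be non-collapsed $\RCD(-\varepsilon_j,N)$ spaces, with $0<\varepsilon_j\to0$, $x_j\in\partial\X_j$ and $\Delta b_j\le\varepsilon_j$ on $\{0<b_j<\varepsilon_j^{-1}\}$. The sequence is \emph{admissible} if it converges to a space $(\Y,y)$ with $\inf_{r>0}r^{-N}\HH^N(B_r(y))>0$. Such a limit is called a \emph{model}.
\end{definition}

By Lemma \ref{lem:conv} and (R2), a model is a non-collapsed $\RCD(0,N)$ space with $y\in\partial\Y$ and $\Delta b\le0$ on $\Y\setminus\partial\Y$. By (B1), Lemma \ref{lem:ahlfors} and scaling, $\partial\Y$ is Ahlfors $(N-1)$-regular at all scales.

\begin{remark}\label{rem:diag}
Up to subsequences, admissible sequences arise in three ways.
\begin{itemize}
\item[(a)] Take $(\X_j,x_j)$ as in Theorem \ref{thm:main}, with fixed $N,v,\Lambda$, and divide the distances by $r_j\to0$.
\item[(b)] Take arbitrary rescalings of one model, pointed at arbitrary boundary points.
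\item[(c)] Let $\X_j\to\X$ be as in Theorem \ref{thm:stability}, and let $\Y=\lim_i(\X,\sfd/s_i,x)$ be a tangent cone at $x\in\partial\X$. If $j(i)\to\infty$ fast enough, the spaces $(\X_{j(i)},\sfd/s_i)$, suitably pointed, form an admissible sequence converging to $\Y$. Convergent measures and convergent equi-Lipschitz functions on $\partial\X_j$ can be rescaled and carried along this diagonal procedure.
\end{itemize}
\end{remark}

\section{Connectedness of the boundary of a model}\label{sec:conn}

Throughout this section $\Y$ is a model.

\begin{lemma}\label{lem:prop}
Let $A\subseteq\partial\Y$ be closed and nonempty and let $O\subseteq\Y\setminus A$ be open. Suppose that for every $z\in O$ the points of $A$ nearest to $z$ lie in the interior of $A$ relative to $\partial\Y$. Then $\sfd(\cdot,A)$ is superharmonic on $O$.
\end{lemma}

\begin{proof}
On the open set $O'=\{z:0<\sfd(z,A)<\sfd(z,\partial\Y\setminus A)\}$ the function $\sfd(\cdot,A)$ equals $b$. By (R3), we get $(\log h_\gamma)'\le0$ a.e.\ in $O'$. Every needle meeting $O$ starts with a segment contained in $O'$. By log-concavity, $(\log h_\gamma)'\le0$ along almost every such needle. We conclude by (R3).
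\end{proof}

\begin{lemma}\label{lem:conn}
The set $\partial\Y$ is connected. Moreover there is $L_0$, depending on $\Y$, such that for every $\varepsilon>0$ any two distinct points $x,y\in\partial\Y$ are joined by an $\varepsilon$-chain in $\partial\Y\cap B_{L_0\sfd(x,y)}(x)$.
\end{lemma}

\begin{proof}
Suppose that $\partial\Y$ is the disjoint union of nonempty closed sets $A_1,A_2$, and let $g_i=\sfd(\cdot,A_i)$. By Lemma \ref{lem:prop}, the positive function $g=g_1+g_2$ is superharmonic on $\Y\setminus\partial\Y$. Given $\eta>0$, Ekeland's principle provides $z$ such that $g\ge g(z)-\eta\,\sfd(z,\cdot)$. Let $p_i\in A_i$ be nearest to $z$ and let $m$ be a midpoint of $p_1,p_2$. Then $g_i(m)\le g(z)/2$ and $\sfd(m,z)\le2g(z)$.

Divide the distance by $g(z)$, take $p_1$ as base point and let $\eta\to0$. We obtain a model $\Y'$, limit functions $g_1',g_2'$ and a point $m'$ such that
\[
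\min\{g_1',g_2'\}=\sfd(\cdot,\partial\Y'),\qquad g_1'+g_2'\ge1,\qquad g_1'(m')=g_2'(m')=\tfrac12.
\]
By (R2) and (R1), $g_1'+g_2'=1$ on the connected set $\Y'\setminus\partial\Y'$. So every point of $\Y'$ is within $1/2$ of the boundary. By Ahlfors regularity of $\partial\Y'$, balls of large radius $R$ then have volume $O(R^{N-1})$. This contradicts the definition of a model.

Next we claim that, for some $L_1$, any distinct $x,y\in\partial\Y$ are joined by a $\frac12\sfd(x,y)$-chain in $\partial\Y\cap B_{L_1\sfd(x,y)}(x)$. Otherwise, rescale counterexamples with $L_1\to\infty$ so that $\sfd(x,y)=1$, and pass to a limit model. Its boundary is connected, so the limit points are joined in it by a $\frac14$-chain. By Lemma \ref{lem:conv} this chain can be approximated along the sequence, a contradiction. Iterating the claim gives the statement with $L_0=2L_1$.
\end{proof}

\begin{lemma}\label{lem:frankel}
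Suppose that $\Y=\R^k\times C(Z)$, where $C(Z)$ is a metric cone with tip $o$ and $k\le N-3$. Then $\partial\Y\setminus(\R^k\times\{o\})$ is connected.
\end{lemma}

\begin{proof}
The boundary is invariant under translations and dilations. So the set in question is $\R^k\times(0,\infty)\times W$ for a compact $W\subseteq Z$. Suppose that $W$ is the disjoint union of nonempty compact sets $W_1,W_2$, at distance $\ell\in(0,\pi]$. By the splitting theorem, a point of $Z$ has at most one point at distance $\pi$. Thus, if $\ell=\pi$, then $W$ has two points and $\partial\Y$ has dimension $k+1<N-1$, which is impossible. Hence $\ell<\pi$.

Let $\rho$ be the distance from $\R^k\times\{o\}$. Let $\theta_i$ be the distance in $Z$ from $W_i$, regarded as a function on $\{\rho>0\}$, and let $A_i$ be the closure of $\R^k\times(0,\infty)\times W_i$. On $O_i=\{\rho>0,\ 0<\theta_i<\pi/2\}$ we have
\[
g_i:=\sfd(\cdot,A_i)=\rho\sin\theta_i,
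\]
and nearest points in $A_i$ have $\rho>0$. By Lemma \ref{lem:prop}, $\Delta g_i\le0$ on $O_i$. The cone structure gives
\[
\Delta\rho=\frac{N-k-1}{\rho},\qquad|\nabla\rho|=|\nabla g_i|=1,\qquad\langle\nabla\rho,\nabla g_i\rangle=\frac{g_i}{\rho}.
\]
Applying the chain rule to $\theta_i=\arcsin(g_i/\rho)$, we find on $O_i$
\[
\Delta\theta_i=\frac{\Delta g_i}{\rho\cos\theta_i}-(N-k-2)\frac{\tan\theta_i}{\rho^2}\le-\frac{\tan\theta_i}{\rho^2}.
\]
Now $\theta_1+\theta_2\ge\ell$, with equality above the midpoint of a shortest geodesic from $W_1$ to $W_2$. There $\theta_1=\theta_2=\ell/2<\pi/2$. By (R1), the function $\theta_1+\theta_2$ is constant near such a point. This contradicts the strict negativity of its Laplacian.
\end{proof}

The next lemma selects the points at which we will blow up.

\begin{lemma}\label{lem:point}
Let $U\subseteq\partial\Y$ be connected and relatively open. Let $f\colon\partial\Y\to[0,1]$ be Borel, with $\int_Uf\,\d\sigma>0$ and $\int_U(1-f)\,\d\sigma>0$. Then there is $x\in U$ such that
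\begin{equation}\label{eq:balanced}
\liminf_{r\to0}r^{1-N}\int_{B_r(x)}f\,\d\sigma>0,\qquad\liminf_{r\to0}r^{1-N}\int_{B_r(x)}(1-f)\,\d\sigma>0.
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma(U\cap\{0<f<1\})>0$, we take a Lebesgue point of $f$ in this set. So assume that $f\in\{0,1\}$ a.e.\ on $U$. The supports of $f\sigma$ and $(1-f)\sigma$ are closed, cover $U$ and both meet $U$. Hence they have a common point $p\in U$.

Since $\partial\Y$ is Ahlfors regular, it has dyadic cubes \cite{HyKa}. That is, for some $\kappa\in(0,1)$ there are nested Borel partitions whose elements of generation $n$ have diameter at most $C\kappa^n$ and measure at least $C^{-1}\kappa^{n(N-1)}$. Here and below $C$ depends only on $\Y$. Call a cube \emph{heavy} if the mean of $f$ on it is at least $1/2$, and \emph{light} if it is at most $1/2$. A heavy cube has a heavy child and a light cube has a light child. An \emph{$n$-pair} consists of a heavy and a light cube of generation $n$ at distance at most $\kappa^n$.

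Fix a small $s>0$ and take density points $x_1$ of $\{f=1\}$ and $x_0$ of $\{f=0\}$ in $B_s(p)$. For some large $n$, with $\kappa^n\le s$, the cube of generation $n$ containing $x_1$ is heavy and the one containing $x_0$ is light. Following a $\kappa^n$-chain from $x_1$ to $x_0$ given by Lemma \ref{lem:conn}, we meet an $n$-pair inside $B_{Cs}(p)$.

Given an $n$-pair, take a heavy child of its heavy cube and a light child of its light cube, and join them by a $\kappa^{n+1}$-chain as in Lemma \ref{lem:conn}. We obtain an $(n+1)$-pair within distance $C\kappa^n$ of the given pair. Iterating, the pairs converge to a point $x\in B_{Cs}(p)$, and the $n$-th pair lies in $B_{C\kappa^n}(x)$. This gives \eqref{eq:balanced}, and $x\in U$ if $s$ is small.
\end{proof}

\section{Separating sets near an edge}\label{sec:wedge}

A \emph{wedge} is a space $\Y=\R^{N-2}\times S_\alpha$, where $S_\alpha$ is the planar sector $\{0\le\varphi\le\alpha\}$ in polar coordinates $(\rho,\varphi)$ and $0<\alpha\le\pi$. The half-space is the case $\alpha=\pi$. In this section $\X_j$ is an admissible sequence converging in $\ZZ$ to a wedge with origin $o$.

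We first unfold $\partial\Y$. Extend the coordinates $y_1,\dots,y_{N-2}$ and the linear function $\tau=\rho\sin(\varphi-\alpha/2)$ to $1$-Lipschitz functions on $\ZZ$. Extend $\rho$ as the distance from the edge $\R^{N-2}\times\{0\}$. Define
\[
w:=\max\Big\{-\rho,\ \min\Big\{\rho,\frac{2\tau}{\sin(\alpha/2)}\Big\}\Big\},\qquad P:=(y_1,\dots,y_{N-2},w)\colon\ZZ\to\R^{N-1}.
\]
The map $P$ is Lipschitz, and $w=\pm\rho$ in a neighbourhood in $\ZZ$ of every point of $\partial\Y$ outside the edge. The restriction of $P$ to $\partial\Y$ is a homeomorphism onto $\R^{N-1}$ sending $\sigma$ to the Lebesgue measure.

The map $F:=(P,b)\colon\Y\to\R^N_+$ is a homeomorphism too. Indeed, it is $1$-homogeneous, and $b=\rho\sin(\min\{\varphi,\alpha-\varphi\})$. So, as $\varphi$ goes from $0$ to $\alpha$, the argument of the vector $(w,b)$ decreases strictly from $\pi$ to $0$.

We set $Q_R:=(-R,R)^{N-1}$ and we denote by $|\cdot|_\infty$ the maximum norm.

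\begin{lemma}\label{lem:onto}
For every $R\ge1$ there is a closed ball $D\subseteq\ZZ$ centred at $o$, whose interior contains $\partial\Y\cap P^{-1}(\overline Q_R)$, such that the following holds for all large $j$. If $P'\colon\partial\X_j\cap D\to\R^{N-1}$ is Lipschitz and $|P'-P|_\infty\le2R$, then the image of $P'$ contains $Q_R$.
\end{lemma}

\begin{proof}
Choose the radius $R'$ of $D$ so that $|F|_\infty>3R+4$ on $\Y\setminus B_{R'}(o)$. Extend $P'-P$ to a Lipschitz map $e\colon\X_j\to[-2R,2R]^{N-1}$ and define
\[
F_j:=\big(P+(1-b_j)^+e,\ b_j\big)\colon\X_j\cap D\to\R^N,\qquad W:=Q_R\times(-3,3).
\]
For large $j$, independently of $P'$, no point at distance $R'$ from $o$ is mapped into $W$.

Suppose that $P'$ omits a point $q\in Q_R$. The open set $W\setminus F_j(\partial\X_j\cap D)$ contains $(q,0)$ and all the points of $W$ with nonzero last coordinate, so it is connected. Let $\mathcal C_j$ be as in (B3). The compact set $F_j(\mathcal C_j\cap D)$ is $\HH^{N-1}$-negligible, because $F_j$ is Lipschitz. Therefore
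\[
W':=W\setminus F_j\big((\partial\X_j\cup\mathcal C_j)\cap D\big)
\]
is open, connected and dense in $W$. The set $F_j^{-1}(W')$ is a topological $N$-manifold without boundary, and $F_j$ maps it properly to $W'$. This map has a degree modulo $2$. The degree is $0$, since points with negative last coordinate are not attained.

We now compute the degree near $p=(0,2)$. Let $z=F^{-1}(p)$, an interior point of $\Y$. Take $s$ and $\phi_j$ as in (R4), with $s<1/4$. On $\{b_j>1\}$ we have $F_j=(P,b_j)$, which does not depend on $P'$ and converges uniformly to $F$. Hence, for all $p'$ in a fixed neighbourhood of $p$ and all large $j$, the set $F_j^{-1}(p')$ lies in $B_{s/2}(z)$. Moreover $F_j\circ\phi_j$ converges uniformly on the Euclidean ball $\overline B_s(z)\cap\Y$ to the embedding $F$. So its Brouwer degree at $p'$ is $\pm1$. Taking $p'\in W'$ and using excision, the degree modulo $2$ is $1$, a contradiction.
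\end{proof}

\begin{definition}
Let $\Y$ be any model. A Borel function $f\colon\partial\Y\to[0,1]$ is a \emph{limit partition} if there are an admissible sequence $(\X_j,x_j)$ converging to $\Y$ and closed sets $\Omega_j\subseteq\partial\X_j$ such that
\[
\chi_{\Omega_j}\sigma_j\rightharpoonup f\sigma,\qquad\HH^{N-2}(\Fr\Omega_j\cap B_R(x_j))\to0\quad\text{for every }R>0.
\]
It is \emph{trivial} if $f=0$ a.e.\ or $f=1$ a.e.
\end{definition}

\begin{proposition}\label{prop:wedge}
Every limit partition of a wedge is trivial.
\end{proposition}

\begin{proof}
Fix $R\ge1$ and let $D$ be as in Lemma \ref{lem:onto}. The compact sets $\Sigma_j:=P(\Fr\Omega_j\cap D)$ satisfy $\HH^{N-2}(\Sigma_j)\to0$. When $N=2$ they are eventually empty.

\smallskip
\noindent{\bf Step 1:} \emph{$Q_R\setminus\Sigma_j$ has a component $V_j$ with $|V_j|\to|Q_R|$.}
Join two independent uniform random points of $Q_R$ by changing one coordinate at a time. Each segment lies on a uniformly distributed line parallel to an axis, so it meets $\Sigma_j$ with probability at most $(2R)^{2-N}\HH^{N-2}(\Sigma_j)$. Thus the two points lie in the same component with probability tending to $1$. This probability is at most $|V_j|/|Q_R|$, where $V_j$ is a largest component.

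\smallskip
\noindent{\bf Step 2:} \emph{for large $j$, the set $V_j$ is contained in $P(\Omega_j\cap D)$ or in $P((\partial\X_j\setminus\Omega_j)\cap D)$.}
Otherwise there are $q_1\in V_j$ outside the first set and $q_2\in V_j$ outside the second. Since $V_j$ is open and connected, there is a diffeomorphism $\Theta$ of $\R^{N-1}$, equal to the identity outside a compact subset of $V_j$, with $\Theta(q_1)=q_2$. On $\partial\X_j\cap D$ define
\[
P':=\Theta\circ P\ \text{ on }\Omega_j,\qquad P':=P\ \text{ outside }\Omega_j.
\]
The two formulas agree near $\Fr\Omega_j\cap D$. So $P'$ is locally Lipschitz on a compact set, hence Lipschitz. It satisfies $|P'-P|_\infty\le2R$ and omits $q_2$, contradicting Lemma \ref{lem:onto}.

\smallskip
\noindent{\bf Step 3:} \emph{conclusion.}
Fix $\delta>0$. By Lemma \ref{lem:conv}, for large $j$ all components of $P$ are locally $1$-Lipschitz at the points of $\partial\X_j\cap D\cap\{\rho\ge\delta\}$. By (B4), $\sigma_j(D\cap\{\rho\le\delta\})\le C\delta+o(1)$, with $C$ independent of $\delta$. Hence \eqref{eq:area} gives
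\[
|P(E)|\le\sigma_j(E)+o(1)\quad\text{uniformly over Borel sets }E\subseteq\partial\X_j\cap D.
\]
Let $E_j=\partial\X_j\cap D\cap P^{-1}(\overline Q_R)$. By Steps 1 and 2, one of the sets $E_j\cap\Omega_j$ and $E_j\setminus\Omega_j$ has measure at least $|Q_R|-o(1)$. By (B4), $\limsup_j\sigma_j(E_j)\le|Q_R|$, so the measure of the other set tends to $0$. Therefore $f$ is a.e.\ equal to $0$, or a.e.\ equal to $1$, on $\partial\Y\cap P^{-1}(Q_R)$. Since $R$ is arbitrary, $f$ is trivial.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proposition}\label{prop:trivial}
Every limit partition of every model is trivial.
\end{proposition}

\begin{proof}
Let $f$ be a limit partition of $\Y$ and let $x\in\partial\Y$ satisfy \eqref{eq:balanced}. Along a sequence $s_i\to0$, the spaces $(\Y,\sfd/s_i,x)$ converge to a cone $\Y'$. By (B4), we may assume that $s_i^{1-N}f\sigma\rightharpoonup f'\sigma'$ for some $f'$ with $0\le f'\le1$. By Remark \ref{rem:diag}(c), $f'$ is a limit partition: we choose $j(i)$ so large that also $s_i^{2-N}\HH^{N-2}(\Fr\Omega_{j(i)}\cap B_1(x))\to0$. By \eqref{eq:balanced}, $f'$ is nontrivial.

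Now suppose that a nontrivial limit partition exists. By Lemma \ref{lem:conn}, we can apply Lemma \ref{lem:point} with $U=\partial\Y$. The previous paragraph then gives a nontrivial limit partition of a cone. Among all models of the form $\Y=\R^k\times C(Z)$ that carry one, choose one with $k$ maximal.

If $k\le N-3$, the set $U=\partial\Y\setminus(\R^k\times\{o\})$ has full $\sigma$-measure, and it is connected by Lemma \ref{lem:frankel}. Lemma \ref{lem:point} gives $x\in U$ satisfying \eqref{eq:balanced}. Every tangent cone at $x$ splits $\R^{k+1}$, which contradicts the maximality of $k$.

Hence $\Y$ is the product of $\R^{N-2}$ and a two-dimensional non-collapsed $\RCD(0,2)$ cone. The cross-section of such a cone is a circle or an interval of length at most $\pi$, see \cite{Ket15,KL16}. Since $\partial\Y\ne\emptyset$, the space $\Y$ is a wedge. This contradicts Proposition \ref{prop:wedge}.
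\end{proof}

\begin{corollary}\label{cor:balanced}
For all $N,v,\Lambda$ and $\vartheta>0$ there are $c,r_2>0$ and $L_2\ge1$ such that the following holds. Let $\X$ and $x$ be as in Theorem \ref{thm:main}, let $r\le r_2$ and let $\Omega\subseteq\partial\X$ be closed. If both $\sigma(B_r(x)\cap\Omega)$ and $\sigma(B_r(x)\setminus\Omega)$ are at least $\vartheta r^{N-1}$, then
\[
\HH^{N-2}(\Fr\Omega\cap B_{L_2r}(x))\ge c\,r^{N-2}.
\]
\end{corollary}

\begin{proof}
Otherwise take counterexamples with $c=r_2=1/j$ and $L_2=j$, and rescale them so that $r=1$. By Remark \ref{rem:diag}(a) and (B4), a subsequence produces a limit partition $f$. Both $f$ and $1-f$ have integral at least $\vartheta$ on the closed unit ball. This contradicts Proposition \ref{prop:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All constants depend only on $N,v,\Lambda$, and we decrease $r_0$ and increase $C,L$ finitely many times. By Bishop--Gromov, unit balls centred in $B_1(x)$ have volume at least $c(N)v$. So the previous estimates hold uniformly at all boundary points near $x$.

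\smallskip
\noindent(BH). Let $\delta=\sfd(x,y)$ and consider the two-sided sequence of balls
\[
\dots,\ B_{\delta/4}(x),\ B_{\delta/2}(x),\ B_\delta(x),\ B_\delta(y),\ B_{\delta/2}(y),\ B_{\delta/4}(y),\ \dots
\]
The proportion of $\Omega$ with respect to $\sigma$ is $1$ far to the left and $0$ far to the right. So there are two consecutive balls in which it is respectively at least $1/2$ and at most $1/2$. They are contained in a ball $B_r(z)$, with $z\in\{x,y\}$ and $r\le2\delta$, and their radii are at least $r/2$. By Lemma \ref{lem:ahlfors}, we can apply Corollary \ref{cor:balanced} to $B_r(z)$ with a uniform $\vartheta$. For $L\ge2L_2+1$ we get
\[
\int_{\Fr\Omega}R^L_{x,y}\,\d\HH^{N-2}\ge(L_2r)^{2-N}\,\HH^{N-2}(\Fr\Omega\cap B_{L_2r}(z))\ge cL_2^{2-N}.
\]

\smallskip
\noindent(PI). Let $u$ be Lipschitz with $u(x)<u(y)$. For $u(x)<t<u(y)$, the set $\{u\le t\}$ belongs to ${\rm SS}_{\rm top}(x,y)$, and its relative boundary lies in $\{u=t\}$. Integrating (BH) in $t$ and using \eqref{eq:coarea}, we obtain
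\begin{equation}\label{eq:pointwise}
|u(x)-u(y)|\le C\int R^L_{x,y}\,\lip u\,\d\sigma.
\end{equation}
Replacing $u$ with $-u$ covers the other case. The same estimate holds for every pair of points of $\partial\X\cap B_r(x)$. By (B1) and a decomposition into dyadic annuli,
\begin{equation}\label{eq:riesz}
\int_{B_s(z)}\sfd(z,\cdot)^{2-N}\,\d\sigma\le Cs
\end{equation}
for boundary points $z$ near $x$ and $s<1$. We integrate \eqref{eq:pointwise} over all pairs in $B_r(x)$, use Fubini's theorem and \eqref{eq:riesz}, and divide by $\sigma(B_r(x))$. This gives (PI).

\smallskip
\noindent(QC). Apply \eqref{eq:pointwise} to $u=\min\{1,\sfd_\varepsilon(x,\cdot)\}$, where the chains are taken in $\partial\X$. By \eqref{eq:riesz}, $u(y)\le C\sfd(x,y)<1$. Letting $\varepsilon\to0$ we obtain $\sfd_\partial(x,y)\le C\sfd(x,y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
By Bishop--Gromov, Theorem \ref{thm:main} applies at every boundary point with constants depending on $N,D,v$. Let $s=r_0/(3L)$ and cover $\partial M$ by at most $C$ balls $B_s(x_i)$ centred on it. By (QC), each set $\partial M\cap B_{r_0}(x_i)$ lies in one component and has $\sfd_\partial$-diameter at most $C$. Inside one component, any two balls of the cover are linked by a chain of at most $C$ overlapping balls. This bounds the number of components and their diameters.

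If $B_s(x_i)$ meets $B_s(x_l)$, then (PI) on $B_{3s}(x_i)$ and Lemma \ref{lem:ahlfors} control the difference of the means of $u$ on these two balls. Summing along chains gives $\int_\Sigma|u-u_\Sigma|\,\d\sigma\le C\int_\Sigma\lip u\,\d\sigma$ on each component $\Sigma$. This is the lower bound on the Cheeger constant.
\end{proof}

\begin{example}
The constants in Theorem \ref{thm:main} must depend on $v$. In the wedge of angle $\alpha$, the best constant in (QC) near the edge is $1/\sin(\alpha/2)$. In Corollary \ref{cor:smooth}, convexity cannot be weakened to mean convexity. Indeed, mean convex dumbbells in $\R^3$ have $\Delta b\le0$, but the Cheeger constant of their boundary tends to $0$ as the neck shrinks.
\end{example}

\section{Stability of the intrinsic geometry of the boundary}\label{sec:stab}

In this section $\X_j\to\X$ is as in Theorem \ref{thm:stability}. A uniform Poincar\'e inequality alone makes gradients lower semicontinuous only up to a constant factor. Lemma \ref{lem:onto} removes this factor.

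\begin{lemma}\label{lem:lsc}
Let $u_j\colon\partial\X_j\to\R$ be equi-Lipschitz on bounded sets and converge locally uniformly to $u\colon\partial\X\to\R$. If $(\lip u_j)\sigma_j\rightharpoonup g\sigma$, then $\lip u\le g$ holds $\sigma$-a.e.
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $g$ at which Lemma \ref{lem:diff} applies, and suppose that $a:=\lip u(x)>0$. We blow up at $x$ as in Remark \ref{rem:diag}(c). We may then assume that $\X_j$ is admissible, that $\X=\R^N_+$, that $g$ is the constant $g(x)$, and that $u=aw$ on $\partial\X$, in the notation of Section \ref{sec:wedge} with $\alpha=\pi$.

Take $D$ from Lemma \ref{lem:onto} with $R=1$. The maps $P_j'=(y_1,\dots,y_{N-2},u_j/a)$ satisfy $|P'_j-P|_\infty\to0$ uniformly on $\partial\X_j\cap D$. So, for $\delta>0$ and large $j$, the cube $Q_1$ is contained in the image under $P_j'$ of $E_j=\partial\X_j\cap D\cap P^{-1}(\overline Q_{1+\delta})$. By \eqref{eq:area},
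\[
a\,|Q_1|\le\limsup_j\int_{E_j}\lip u_j\,\d\sigma_j\le g(x)\,|Q_{1+\delta}|.
\]
We conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}(i)]
By Lemma \ref{lem:conv}, $x,y\in\partial\X$, and curves of bounded length in $\partial\X_j$ starting at $x_j$ subconverge to curves in $\partial\X$. Hence $\sfd_\partial(x,y)\le\liminf_j\sfd_\partial(x_j,y_j)$.

For the converse, let $\gamma\colon[0,l]\to\partial\X$ be a unit speed curve from $x$ to $y$. Suppose that $\sfd_\partial(x_j,y_j)>T>l$ along a subsequence. Choose $\varepsilon_j$ so small that $u_j=\min\{T,\sfd_{\varepsilon_j}(x_j,\cdot)\}$ satisfies $u_j(y_j)=T$. These functions are bounded, have $\lip u_j\le1$, and are $1$-Lipschitz for $\sfd_\partial$. By (QC) they are equi-Lipschitz on bounded sets. A subsequence converges to a function $u$ with $u(y)-u(x)=T>l$.

There is thus a time $t$ at which $(u\circ\gamma)'(t)=a>1$ and $\gamma$ is metrically differentiable with speed $1$, in the sense of \cite{Kir94}. Blowing up at $\gamma(t)$ we get a model $\Y$, a Lipschitz function $\tilde u$ on $\partial\Y$, and a line $\ell\subseteq\partial\Y$ with $\tilde u(\ell(s))=as$. The space $\Y$ splits along $\ell$. Choose a boundary point with tangent cone $\R^N_+$, and let $\ell'$ be the parallel line through it. All points of $\ell'$ have tangent cone $\R^N_+$. Since $\tilde u(\ell'(s))-as$ is bounded, $\tilde u\circ\ell'$ has derivative larger than $1$ at some point.

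Blowing up there, we get a Lipschitz function $\hat u$ on $\partial\R^N_+=\R^{N-1}$ which is not $1$-Lipschitz. By Remark \ref{rem:diag}(c), applied twice, $\hat u$ is a limit of rescalings of the functions $u_j$ along an admissible sequence. Lemma \ref{lem:lsc} gives $\lip\hat u\le1$ a.e., a contradiction.
\end{proof}

If $\X$ is compact, $\EE(u):=\int(\lip u)^2\,\d\sigma$ is a quadratic form on Lipschitz functions by Lemma \ref{lem:diff}. As in the proof of Corollary \ref{cor:smooth}, $\partial\X$ has finitely many components, and each is a PI space. By \cite{Che99}, $\EE$ is then the restriction of the Cheeger energy, so it is lower semicontinuous in $L^2(\sigma)$. The eigenvalues of the associated Laplacian are
\[
\lambda_k(\partial\X)=\inf_V\ \max\{\EE(u):u\in V,\ \|u\|_{L^2(\sigma)}=1\},
\]
where $V$ ranges over the $(k+1)$-dimensional spaces of Lipschitz functions. For a smooth boundary they are the Laplace--Beltrami eigenvalues of the induced metric.

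\begin{proof}[Proof of Theorem \ref{thm:stability}(ii)]
We may assume that $\ZZ$ is compact and that Theorem \ref{thm:main} holds on all the $\X_j$ with the same constants. By Lemma \ref{lem:lsc} and the lower semicontinuity of $L^2$ norms under weak convergence,
\begin{equation}\label{eq:liminf}
\EE(u)\le\liminf_j\EE_j(u_j)\quad\text{if the $u_j$ are equi-Lipschitz and converge uniformly to }u.
\end{equation}

\noindent{\bf Step 1:} $\limsup_j\lambda_k(\partial\X_j)\le\lambda_k(\partial\X)$.
Let ${\rm lip}_a$ denote the asymptotic Lipschitz constant in $\ZZ$, which is upper semicontinuous. By \cite{AGS}, every Lipschitz $u$ on $\partial\X$ is the $L^2(\sigma)$ limit of Lipschitz functions $u_n$ on $\ZZ$ with $\limsup_n\int({\rm lip}_au_n)^2\,\d\sigma\le\EE(u)$. Lower semicontinuity and the parallelogram law give $\EE(u_n-u)\to0$.

So, given $\varepsilon>0$, there are Lipschitz functions $u^0,\dots,u^k$ on $\ZZ$, with Gram matrix in $L^2(\sigma)$ within $\varepsilon$ of the identity, such that
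\[
\int({\rm lip}_au^i)^2\,\d\sigma\le\EE(u^i)+\varepsilon,\qquad q(\xi):=\EE\Big(\sum_i\xi_iu^i\Big)\le(\lambda_k(\partial\X)+\varepsilon)|\xi|^2.
\]
Let $q_\infty$ be any subsequential limit of the quadratic forms $\xi\mapsto\EE_j(\sum_i\xi_iu^i)$. By \eqref{eq:liminf}, the form $q_\infty-q$ is nonnegative. By (B4) and upper semicontinuity, its trace is at most $(k+1)\varepsilon$. Hence $q_\infty(\xi)\le(\lambda_k(\partial\X)+(k+2)\varepsilon)|\xi|^2$. The Gram matrices in $L^2(\sigma_j)$ converge by (B4), so the claim follows by letting $\varepsilon\to0$.

\smallskip
\noindent{\bf Step 2:} $\lambda_k(\partial\X)\le\lambda:=\liminf_j\lambda_k(\partial\X_j)$.
Along a subsequence, take Lipschitz functions $u_j^0,\dots,u_j^k$, orthonormal in $L^2(\sigma_j)$, whose unit linear combinations have energy at most $\lambda+o(1)$. Let $G_j$ be the Hardy--Littlewood maximal function of $\sum_i(|u^i_j|+\lip u^i_j)$ on $\partial\X_j$. The measures $\sigma_j$ are uniformly doubling, so $\int G_j^2\,\d\sigma_j\le C$. Fix an integer $m\ge1$. By the pigeonhole principle there is $t\in\{2^m,2^{m+1},\dots,2^{2m}\}$ such that, along a further subsequence,
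\[
t^2\sigma_j(E_j)\le C/m,\qquad\text{where }E_j:=\{G_j>t\}.
\]
Outside $E_j$ the functions $u_j^i$ are bounded by $t$. They are also $Ct$-Lipschitz there, because the right-hand side of \eqref{eq:pointwise} is at most $C\sfd(x,y)(G_j(x)+G_j(y))$. Let $\bar u^i_j$ be extensions to $\partial\X_j$ with the same two bounds. By Lemma \ref{lem:diff}, their unit linear combinations have energy at most $\lambda+o(1)+C/m$.

By (PI) and the Sobolev embedding \cite[Theorem 5.1]{HaK00}, the functions $u_j^i$ are uniformly bounded in $L^p(\sigma_j)$ for some $p>2$. Therefore
\[
\int|u_j^i-\bar u_j^i|^2\,\d\sigma_j\le C\sigma_j(E_j)^{1-2/p}+2t^2\sigma_j(E_j),
\]
which tends to $0$ as $m\to\infty$, uniformly in $j$. For fixed $m$, the functions $\bar u_j^i$ subconverge uniformly to Lipschitz functions $\bar u^i$ on $\partial\X$. Their Gram matrix tends to the identity as $m\to\infty$. By \eqref{eq:liminf}, their unit linear combinations have energy at most $\lambda+C/m$. Letting $m\to\infty$ concludes the proof.
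\end{proof}

\begin{thebibliography}{CMMP26}
\bibitem[AGS13]{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013).
\bibitem[AH17]{AH17} L.~Ambrosio, S.~Honda, \emph{New stability results for sequences of metric measure spaces with uniform Ricci bounds from below}, in: Measure theory in non-smooth spaces, De Gruyter, 2017.
\bibitem[AH18]{AH18} L.~Ambrosio, S.~Honda, \emph{Local spectral convergence in $\RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).
\bibitem[AK00]{AK00} L.~Ambrosio, B.~Kirchheim, \emph{Rectifiable sets in metric and Banach spaces}, Math. Ann. 318 (2000).
\bibitem[BB11]{BB} A.~Bj\"orn, J.~Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS, 2011.
\bibitem[BC26]{BC} \emph{The boundary conjecture for Alexandrov spaces}, preprint, arXiv:2612.22842.
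\bibitem[BG72]{BG72} E.~Bombieri, E.~Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972).
\bibitem[BMW23]{BMW} G.~Basso, D.~Marti, S.~Wenger, \emph{Geometric and analytic structures on metric spaces homeomorphic to a manifold}, arXiv preprint, 2023.
\bibitem[BNS22]{BNS} E.~Bru\`e, A.~Naber, D.~Semola, \emph{Boundary regularity and stability for spaces with Ricci bounded below}, Invent. Math. 228 (2022).
\bibitem[CaC24]{CapCav} E.~Caputo, N.~Cavallucci, \emph{Poincar\'e inequality and energy of separating sets}, arXiv preprint, 2024.
\bibitem[CC97]{ChCo1} J.~Cheeger, T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).
\bibitem[CC00]{ChCo3} J.~Cheeger, T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. III}, J. Differential Geom. 54 (2000).
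\bibitem[Che99]{Che99} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).
\bibitem[CM20]{CM20} F.~Cavalletti, A.~Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE 13 (2020).
\bibitem[CMMP26]{CMMP} N.~Cavallucci, D.~Marti, A.~Mondino, R.~Perales, \emph{Orientability of metric manifolds and metric spaces with curvature bounds}, arXiv:2610.03968.
\bibitem[Den25]{Deng} Q.~Deng, \emph{H\"older continuity of tangent cones in $\RCD(K,N)$ spaces and applications to non-branching}, Geom. Topol. 29 (2025).
\bibitem[Din21]{Ding} Q.~Ding, \emph{Poincar\'e inequality on minimal graphs over manifolds and applications}, arXiv:2111.04458.
\bibitem[DPG18]{DPG} G.~De Philippis, N.~Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018).
\bibitem[EH21]{EH21} B.~Esmayli, P.~Haj{\l}asz, \emph{The coarea inequality}, Ann. Fenn. Math. 46 (2021).
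\bibitem[Fra66]{Fra66} T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966).
\bibitem[Gig13]{Gig13} N.~Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.
\bibitem[Gig15]{Gig15} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).
\bibitem[HaK00]{HaK00} P.~Haj{\l}asz, P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).
\bibitem[HeK98]{HeK98} J.~Heinonen, P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998).
\bibitem[HyK12]{HyKa} T.~Hyt\"onen, A.~Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012).
\bibitem[Kas83]{Kas83} A.~Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan 35 (1983).
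\bibitem[Ket15]{Ket15} C.~Ketterer, \emph{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. 103 (2015).
\bibitem[Ket21]{Ket21} C.~Ketterer, \emph{Rigidity of mean convex subsets in non-negatively curved RCD spaces and stability of mean curvature bounds}, arXiv:2111.12020.
\bibitem[Kir94]{Kir94} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).
\bibitem[KL16]{KL16} Y.~Kitabeppu, S.~Lakzian, \emph{Characterization of low dimensional $\RCD^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces 4 (2016).
\bibitem[KM21]{KM} V.~Kapovitch, A.~Mondino, \emph{On the topology and the boundary of $N$-dimensional $\RCD(K,N)$ spaces}, Geom. Topol. 25 (2021).
\bibitem[KoM17]{KoMi} A.~V.~Kolesnikov, E.~Milman, \emph{Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds}, arXiv:1711.08825.
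\bibitem[Lah20]{Lah20} P.~Lahti, \emph{A new Federer-type characterization of sets of finite perimeter}, Arch. Ration. Mech. Anal. 236 (2020).
\bibitem[MS21]{MS} A.~Mondino, D.~Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, arXiv:2107.12344.
\bibitem[Pet97]{Pet97} A.~Petrunin, \emph{Applications of quasigeodesics and gradient curves}, in: Comparison geometry, Cambridge Univ. Press, 1997.
\bibitem[PP93]{PP93} G.~Perelman, A.~Petrunin, \emph{Extremal subsets in Aleksandrov spaces and the generalized Liberman theorem}, Algebra i Analiz 5 (1993).
\bibitem[PPV26]{PPV} E.~Pasqualetto, Y.~Peng, I.~Y.~Violo, \emph{Equivalent conditions for the double of a non-collapsed RCD space along its boundary}, arXiv:2612.11077.
\bibitem[Sem96]{Sem96} S.~Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. 2 (1996).
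\end{thebibliography}

\end{document}
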